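# A short proof of the GDoF theorem for the symmetric MIMO interference channel with partial CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gholami Davoodi and Jafar determined the sum generalized degrees of freedom (GDoF) of the two-user symmetric MIMO interference channel with partial channel state information at the transmitters (CSIT). We give a short, self-contained proof of their theorem. The converse works directly on the Gaussian channel and rests on one entropy inequality, proved with Jensen's inequality and the triangle inequality. It needs no deterministic model, functional-dependence reduction or counting of aligned image sets. The change of variables used in the converse is also an optimal precoder, and a single two-layer code covers all parameter regimes.

## 1. The theorem

We use the real-valued model of [1]. Each transmitter has $M$ antennas and each receiver has $N<M$. Logarithms are natural. Put
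$$\rho=\sqrt P\ge e,\qquad L=\log\rho,\qquad \hat N=\min(N,M-N).$$
For $\{i,j\}=\{1,2\}$ and $t=1,\dots,n$, receiver $i$ observes
$$Y_i(t)=\rho H_i(t)X_i(t)+\rho^{\alpha}G_j(t)X_j(t)+Z_i(t),$$
where the noise is white standard Gaussian. The $N\times M$ direct and cross matrices leaving transmitter $i$ are
$$H_i=\hat H_i+\rho^{-\beta_i}\tilde H_i,\qquad G_i=\hat G_i+\rho^{-\beta}\tilde G_i,\qquad \beta_i,\beta\ge0 .$$
The entries of $\hat H_i,\tilde H_i,\hat G_i,\tilde G_i$ are the *channel variables*. Their collection over the block is $\mathcal G$. We assume:

- Each channel variable has absolute value at most $\Delta_2$.
- Any $m$ channel variables have joint density at most $f_{\max}^m$, conditionally on any finite set of the others.
- Every $N\times N$ minor of $H_i(t)$ and $G_i(t)$ has absolute value at least $\Delta_1>0$.

The channel variables need not be independent, stationary or ergodic. The messages $W_1,W_2$, the noise and $\mathcal G$ are independent. The receivers know $\mathcal G$. The input $X_i$ is a function of $W_i$ and the estimates (the hatted matrices).

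Inputs have unit power, which may be read per antenna or in total. Our converse uses only $\mathbb E\sum_t|X_i(t)|^2\le Mn$, and our codes always satisfy $\sum_t|X_i(t)|^2\le n$.

The sum GDoF is the largest value of $d_1+d_2$, where $d_i=\lim_{P\to\infty}R_i(P)/L$ for achievable rate pairs $(R_1(P),R_2(P))$.

**Theorem** ([1, Theorem 1]). *For $0\le\beta\le\alpha$, the sum GDoF is*
$$
d=\begin{cases}
2N(1-\alpha)+2\hat N\beta, & 0\le\alpha\le\frac12,\\
2N\alpha+2\hat N(1-2\alpha+\beta)^+, & \frac12<\alpha\le\frac23,\\
\min\{2N\alpha+2\hat N(1-2\alpha+\beta)^+,\ 2N-N\alpha+\hat N\beta\}, & \frac23<\alpha\le1,\\
\min\{2N,\ N\alpha+\hat N(1-\alpha+\beta)^+\}, & 1<\alpha\le2,\\
2N, & 2<\alpha .
\end{cases}
$$
*For $\beta>\alpha$, and for perfect CSIT, it equals the value at $\beta=\alpha$.*

We use a more compact expression. For $\gamma\ge0$, define
$$\lambda(\gamma)=\hat N\max(\gamma,1-\alpha+\beta)+(N-\hat N)\max(\gamma,1-\alpha).$$
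Then $\lambda(0)\le N$, and
$$d=\min\{\,2N,\ \ 2\lambda(\alpha),\ \ N\max(1,\alpha)+\lambda(0)\,\}.\tag{1}$$

To check (1), note that for $\alpha\le1$ its third term is $2N-N\alpha+\hat N\beta\le 2N$.

- If $\alpha\le\frac12$, then $\lambda(\alpha)=\lambda(0)=N(1-\alpha)+\hat N\beta$, and the second term is the smallest.
- If $\frac12<\alpha\le1$, then $\lambda(\alpha)=N\alpha+\hat N(1-2\alpha+\beta)^+$. The third term minus the second is $N(2-3\alpha)+\hat N\min(\beta,4\alpha-2-\beta)$. For $\alpha\le\frac23$ this is at least $(N-\hat N)(2-3\alpha)\ge0$.
- If $\alpha>1$, then $\lambda(\alpha)=N\alpha$ and $\lambda(0)=\hat N(1-\alpha+\beta)^+$.

We will prove that the sum capacity $R_\Sigma$ satisfies
$$dL-C\ \le\ R_\Sigma\ \le\ dL+2\log L+C,\tag{2}$$
with the lower bound attained at equal rates. This implies the theorem. Throughout, $C$ is a positive constant that may change from line to line. It depends only on $M,N,\alpha,\Delta_1,\Delta_2,f_{\max}$, and never on $n$ or $P$.

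## 2. Previous work and what is new

With perfect CSIT, the GDoF were found by Etkin, Tse and Wang [7] for single antennas and by Karmakar and Varanasi [8] for multiple antennas. For imperfect CSIT, Gholami Davoodi and Jafar introduced aligned image sets [2] to settle a conjecture of Lapidoth, Shamai and Wigger [9]. They proved the theorem above by that method in [1]. The related results [3–6] also use aligned image sets, and I know of no proof of the theorem by another method.

The converse in [1] first changes bases at all four terminals. It then passes to an integer-valued deterministic channel with peak-limited inputs, and reduces to the case where one output is a function of the other. Both reductions are imported from [2, 3]. Finally it bounds the expected size of an aligned image set using Cramer's rule and harmonic sums. Achievability is treated in four ranges of $\alpha$, with up to three message layers. It uses a multiple-access constraint for every subset of up to $3N+\hat N$ streams.

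The theorem is theirs. What is new here is the proof:

1. **Lemma 1 replaces both reductions and the counting argument.** It applies to arbitrary real inputs of finite power and to every block length.
2. **One matrix and one determinant estimate serve both directions** (Lemma 2).
3. **One code with one rate assignment covers every regime.** Its four decoding constraints follow immediately from (1). The error analysis is complete and needs no ergodicity.

Several ideas are borrowed. That bounded densities make two distant inputs unlikely to collide is the central observation of [2], and a $\log\log P$ loss also arises in [1, 2]. Lemma 1 is an entropy analogue, uniform in the block length, of the potential-theoretic proofs of projection theorems by Kaufman [10], Falconer and Howroyd [11], and Falconer [12]. Our kernel is a product version of the one in [11, 12]. Bounding entropy through a test density is the duality method, as in [13]. The code is a Han–Kobayashi code [14] whose private part reaches the unintended receiver at noise level, as in [1, 7, 8]. No result from these papers is used below.

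## 3. An entropy inequality

For a sequence of vectors $v=(v_1,\dots,v_n)$, write $|v|^2=\sum_t|v_t|^2$. Sequences of matrices act termwise, so $Av=(A_tv_t)_t$. Define
$$K(v)=\prod_{t=1}^n(1+|v_t|)^{-N}.$$
By the triangle inequality, $K(u+v)\ge K(u)K(v)$. Also $K(Av)\ge K(v)$ whenever every $A_t$ has operator norm at most 1. Let $\omega_N$ be the volume of the unit ball of $\mathbb R^N$.

The lemma says that a sufficiently random noisy projection of $V$ has nearly as much entropy as any fixed one.

**Lemma 1.** *Let $V\in(\mathbb R^M)^n$ have finite second moment. Let $F$ be a sequence of $n$ bounded random $N\times M$ matrices, and let $Z\in(\mathbb R^N)^n$ be standard Gaussian. Assume that $V,F,Z$ are independent and that*
$$\mathbb E\,e^{-|Fv|^2/4}\le e^{\kappa n}K(v)\quad\text{for every fixed }v.\tag{3}$$
*Let $A_1,\dots,A_n$ be fixed $N\times M$ matrices of norm at most 1. Let $U\in(\mathbb R^N)^n$ be jointly distributed with $V$ and have finite differential entropy. Then for every $\varepsilon>0$,*
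$$h(U)\le(1+\varepsilon)\Big[h(FV+Z\mid F)+\kappa n+N\sum_t\mathbb E|U_t-A_tV_t|\Big]+n\log\frac{\omega_N}{\varepsilon}.$$

*Proof.* Let $V'$ be an independent copy of $V$, and let $\mathbb E'$ average over $V'$ alone. Put $k(v)=\mathbb E'K(v-V')$. We compare both entropies with $-\mathbb E\log k(V)$.

*Lower bound.* Let $\phi$ be the density of $Z$. Given $F$, the vector $FV+Z$ has density $p_F(s)=\mathbb E'\phi(s-FV')$. Since $\mathbb E\,\phi(a+Z)=(4\pi)^{-nN/2}e^{-|a|^2/4}$, hypothesis (3) gives
$$\mathbb E\big[p_F(FV+Z)\mid V\big]\le e^{\kappa n}k(V).$$
By Jensen's inequality,
$$h(FV+Z\mid F)=-\mathbb E\log p_F(FV+Z)\ \ge\ -\mathbb E\log k(V)-\kappa n.\tag{4}$$

*Upper bound.* In polar coordinates,
$$J:=\int_{\mathbb R^N}(1+|u|)^{-N(1+\varepsilon)}du\le N\omega_N\int_0^\infty(1+r)^{-1-N\varepsilon}dr=\frac{\omega_N}{\varepsilon}.$$
The function $q(u)=J^{-n}\,\mathbb E'\big[K(u-AV')^{1+\varepsilon}\big]$ is a probability density. The two properties of $K$ give $K(U-AV')\ge K(U-AV)K(V-V')$. So, by Jensen's inequality,
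$$q(U)\ge J^{-n}\big[K(U-AV)\,k(V)\big]^{1+\varepsilon}.$$
Relative entropy is nonnegative, so $h(U)\le-\mathbb E\log q(U)$. Using $\log(1+x)\le x$, we get
$$h(U)\le n\log J+(1+\varepsilon)\Big[N\sum_t\mathbb E|U_t-A_tV_t|-\mathbb E\log k(V)\Big].$$
Now substitute (4). ∎

## 4. One change of variables

Until Section 7, assume $\beta\le\alpha$. We use three elementary facts.

**(S)** All $N$ singular values of $H_i(t)$ and $G_i(t)$ lie in $[1/C,C]$. They are bounded above because the entries are bounded, and their product is at least $\Delta_1$ by the Cauchy–Binet formula.

**(D)** Let $\Gamma$ be an $m\times M$ matrix of distinct channel variables, with $m\le N$. Condition on all the other channel variables and fix $w\neq0$. Then $\Gamma w$ has density at most $C|w|^{-m}$. To see this, choose $l$ with $|w_l|\ge|w|/\sqrt M$ and condition also on every column of $\Gamma$ except column $l$.

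**(E)** If $U\in(\mathbb R^N)^n$ and $\mathbb E|U|^2\le Cn\rho^{2a}$, then $h(U)\le n(NaL+C)$. This is the Gaussian maximum-entropy bound. It also bounds every conditional entropy of $U$.

Fix a transmitter and a time, and drop both indices. The matrix $\hat G$ has a density, so it has rank $N$ almost surely. Let $\Pi$ be the orthogonal projection onto its $(M-N)$-dimensional kernel, and put $\Pi^\perp=I-\Pi$. Define
$$T=\rho^{-\alpha}(\Pi^\perp+\rho^{\beta}\Pi),\qquad F=\rho^\alpha GT,\qquad B=\rho HT,\qquad \Sigma_\gamma=\rho^{2\gamma}I+BB^{\mathsf T}.$$
An input $x=Tv$ arrives as $Bv$ at its own receiver and as $Fv$ at the other receiver.

Let $\sigma_1\ge\dots\ge\sigma_N$ be the singular values of $H\Pi$. They are at most $C$, and $\sigma_l=0$ for $l>\hat N$. Put $\delta=\sigma_1\cdots\sigma_{\hat N}$.

**Lemma 2.** *We have $\|T\|\le1$ and $\|F\|\le C$. For all $x\in\mathbb R^M$ and $\gamma\ge0$,*
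$$|T^{-1}x|\le C\big(\rho^\alpha|Gx|+\rho^{\alpha-\beta}|x|\big),\tag{5}$$
$$\lambda(\gamma)L+\log\delta-C\ \le\ \tfrac12\log\det\Sigma_\gamma\ \le\ \lambda(\gamma)L+C.\tag{6}$$

*Proof.* The norm bounds follow from $\beta\le\alpha$ and $F=G\Pi^\perp+\tilde G\Pi$.

By (S) and $\|G-\hat G\|\le C\rho^{-\beta}$, the $N$th singular value of $\hat G$ is at least $1/C-C\rho^{-\beta}$. Hence
$$|\Pi^\perp x|/C\le|\hat Gx|+C\rho^{-\beta}|x|\le|Gx|+2C\rho^{-\beta}|x|.$$
Since $T^{-1}=\rho^\alpha\Pi^\perp+\rho^{\alpha-\beta}\Pi$, this gives (5).

In the positive semidefinite order, $T^2$ is within a factor 2 of $\rho^{-2\alpha}(I+\rho^{2\beta}\Pi)$. So by (S), $\Sigma_\gamma$ is within a factor $C$ of
$$(\rho^{2\gamma}+\rho^{2(1-\alpha)})I+\rho^{2(1-\alpha+\beta)}H\Pi H^{\mathsf T}.$$
The eigenvalues of this matrix are $\rho^{2\gamma}+\rho^{2(1-\alpha)}+\rho^{2(1-\alpha+\beta)}\sigma_l^2$. For $l\le\hat N$, they lie between $\sigma_l^2/C$ and $C$ times $\rho^{2\max(\gamma,1-\alpha+\beta)}$. For $l>\hat N$, they are within a factor 2 of $\rho^{2\max(\gamma,1-\alpha)}$. Multiplying them gives (6). ∎

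## 5. Converse

Signals now denote whole blocks. Define
$$S_i=\rho^\alpha G_iX_i+Z_j,\qquad Y_i^0=\rho H_iX_i+Z_i .$$
Thus $S_i$ is the noisy interference caused by transmitter $i$, and $Y_i^0$ is the output of receiver $i$ without interference.

**Proposition 3.** *For $(Y,\gamma)=(Y_i,\alpha)$ and for $(Y,\gamma)=(Y_i^0,0)$,*
$$h(Y\mid\mathcal G)-h(S_i\mid\mathcal G)\le n\big(\lambda(\gamma)L+\log L+C\big).$$

*Proof.* Drop the index $i$ and put $V=T^{-1}X$. In both cases,
$$S=FV+Z_j,\qquad Y=BV+D,\qquad\text{where }\ \mathbb E|D|^2\le Cn\rho^{2\gamma}.$$
Let $\mathcal K$ consist of all channel variables except the entries of this transmitter's cross-link errors $\tilde G(1),\dots,\tilde G(n)$. Given $\mathcal K$, the matrices $T,B,\Sigma_\gamma$ are fixed, and $V,F,Z_j$ are independent. We apply Lemma 1 conditionally on $\mathcal K$.

*Checking (3).* Fix a time $t$ and condition on all channel variables outside $\tilde G(t)$. For $v\in\mathbb R^M$, put $w=\rho^{\alpha-\beta}Tv$. Then $Fv$ equals $\tilde Gw$ plus a fixed vector. The function $\psi(s)=(1+|s|)^Ne^{-|s|^2/4}$ is bounded and integrable on $\mathbb R^N$, so (D) gives
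$$\mathbb E\,\psi(Fv)\le C\min(1,|w|^{-N}).$$
By (5) with $x=Tv$, we have $1+|v|\le C(1+|Fv|)(1+|w|)$. Therefore
$$(1+|v|)^N\,\mathbb E\,e^{-|Fv|^2/4}\le C(1+|w|)^N\,\mathbb E\,\psi(Fv)\le C.$$
Given $\mathcal K$, each $F(t)$ depends only on $\tilde G(t)$. Applying the last bound for one $t$ after another proves (3) with $\kappa=C$.

*Applying the lemma.* Take $U=\Sigma_\gamma^{-1/2}Y$ and $A=\Sigma_\gamma^{-1/2}B$. Since $\Sigma_\gamma\succeq BB^{\mathsf T}$, each $A_t$ has norm at most 1. Since $\Sigma_\gamma\succeq\rho^{2\gamma}I$,
$$\sum_t\mathbb E|U_t-A_tV_t|\le\rho^{-\gamma}\sum_t\mathbb E|D_t|\le Cn .$$
Also $h(S\mid F,\mathcal K)=h(S\mid\mathcal G)$, which is at most $CnL$ by (E). Take $\varepsilon=1/L$ in Lemma 1 and average over $\mathcal K$:
$$h(U\mid\mathcal K)\le h(S\mid\mathcal G)+n(\log L+C).$$
Finally,
$$h(Y\mid\mathcal G)\le h(Y\mid\mathcal K)=h(U\mid\mathcal K)+\sum_t\mathbb E\,\tfrac12\log\det\Sigma_\gamma(t),$$
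and (6) completes the proof. ∎

Let $(R_1,R_2)$ be achievable. Fano's inequality gives, up to terms $o(n)$,
$$nR_i\le I(W_i;Y_i\mid\mathcal G)=h(Y_i\mid\mathcal G)-h(S_j\mid\mathcal G),\tag{7}$$
$$nR_i\le I(W_i;Y_i\mid W_j,\mathcal G)=h(Y_i^0\mid\mathcal G)-h(Z_i)\le h(Y_i^0\mid\mathcal G).\tag{8}$$
Letting $n\to\infty$, we obtain one bound for each term of (1).

1. By (8) and (E),
$$R_1+R_2\le2NL+C.$$
2. Add (7) for $i=1,2$ and apply Proposition 3 twice with $\gamma=\alpha$:
$$R_1+R_2\le2\lambda(\alpha)L+2\log L+C.$$
3. Add (7) for $i=1$ to (8) for $i=2$. Bound $h(Y_1\mid\mathcal G)$ by (E), and bound $h(Y_2^0\mid\mathcal G)-h(S_2\mid\mathcal G)$ by Proposition 3:
$$R_1+R_2\le\big(N\max(1,\alpha)+\lambda(0)\big)L+\log L+C.$$

This proves the upper bound in (2).

## 6. Achievability

We first show that the term $\log\delta$ in (6) costs only a constant per channel use.

**Lemma 4.** *For each transmitter, $\sum_t\log\delta(t)\ge-Cn$ with probability at least $1-e^{-n}$.*

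*Proof.* At each time, let $a_1,\dots,a_N$ be the rows of $H$. For $l\le\hat N$, choose a unit vector $u_l\in\ker\hat G$ orthogonal to $a_1,\dots,a_{l-1}$, as a measurable function of $\hat G$ and those rows. This is possible because $l\le M-N$.

The first $\hat N$ rows of $H\Pi\,[u_1\cdots u_{\hat N}]$ form a triangular matrix with diagonal entries $\xi_l=\langle a_l,u_l\rangle$. Its $l$th singular value is at most $\hat N^{1/2}\sigma_l$. Hence $\prod_l|\xi_l|\le C\delta$.

Order the pairs $(t,l)$ lexicographically, and condition on all channel variables outside row $l$ of $\hat H(t)$. This fixes $u_l(t)$ and every earlier $\xi$. By (D), $\xi_l(t)$ has conditional density at most $C$, so $|\xi_l(t)|^{-1/2}$ has conditional mean at most $C$. Removing the factors from last to first gives $\mathbb E\prod_t\delta(t)^{-1/2}\le C^n$. Markov's inequality finishes the proof. ∎

**The code.** Put
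$$r_p=\lambda(0),\qquad r_c=d/2-\lambda(0).$$
Both are nonnegative, by (1) and $0\le\lambda(0)\le\min(N,\lambda(\alpha))$.

Each transmitter has a common codebook with $\lceil e^{n(r_cL-C_0)}\rceil$ words and a private codebook with $\lceil e^{n(r_pL-C_0)}\rceil$ words. The constant $C_0>0$ is chosen below. Each user's rate is then at least $dL/2-2C_0$.

All words lie in $(\mathbb R^M)^n$ and have independent $\mathcal N(0,\frac1{5M})$ entries. Transmitter $i$ selects a common word $X_i^c$ and a private word $V_i$, and sends
$$X_i=X_i^c+T_iV_i .$$
Receiver $i$ observes
$$Y_i=\rho H_iX_i^c+\rho^\alpha G_jX_j^c+B_iV_i+(F_jV_j+Z_i).$$
It chooses the triple of indices (own common, other common, own private) for which the sum of the first three terms is nearest to $Y_i$.

**Pairwise errors.** Condition on $\mathcal G$ and the messages, and average over the codebooks. The term in parentheses is centered Gaussian and independent of the three codebooks being searched. By Lemma 2, its covariance is at most $CI$. By the Gaussian tail bound, a competing triple whose noiseless signal differs from the true one by $\eta$ wins or ties with probability at most $e^{-|\eta|^2/C}$.

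The vectors $\eta_t$ are independent centered Gaussians with covariances $\frac2{5M}Q_t$. Here $Q_t$ is the sum of those matrices among
$$\rho^2H_iH_i^{\mathsf T},\qquad \rho^{2\alpha}G_jG_j^{\mathsf T},\qquad B_iB_i^{\mathsf T}$$
that correspond to the competitor's wrong indices. Averaging over $\eta$ bounds the pairwise error probability by
$$\prod_t\det(I+Q_t/C)^{-1/2}\le C^n\prod_t\det(I+Q_t)^{-1/2}.\tag{9}$$

**The union bound.** A competitor that is wrong only in the other user's common index causes no error. The remaining competitors fall into four classes. The second column below follows from (S).

| Wrong indices | $C(I+Q_t)\succeq$ | $s$ | $r$ |
|---|---|---|---|
| private only | $\Sigma_0$ | $\lambda(0)$ | $r_p$ |
| private and other common only | $\Sigma_\alpha$ | $\lambda(\alpha)$ | $r_p+r_c$ |
| own common, possibly also private | $\rho^2I$ | $N$ | $r_p+r_c$ |
| both common, possibly also private | $\rho^{2\max(1,\alpha)}I$ | $N\max(1,\alpha)$ | $r_p+2r_c$ |

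A codebook with $\lceil x\rceil$ words has fewer than $x$ wrong indices. So each class has at most $2e^{n(rL-C_0)}$ members. On the event of Lemma 4, (6) and (9) bound each member's pairwise error probability by $e^{n(C-sL)}$.

In every row $r\le s$. This is immediate from (1), because
$$r_p=\lambda(0),\qquad r_p+r_c=d/2,\qquad r_p+2r_c=d-\lambda(0).$$
Taking $C_0=C+1$ therefore makes the error probability tend to zero.

**Power.** Since $\|T_i\|\le1$, we have $|X_i|\le|X_i^c|+|V_i|$, which is at most $\sqrt n$ with probability tending to one. Let the encoder send zero whenever $|X_i|>\sqrt n$. This adds $o(1)$ to the error probability.

Some deterministic choice of codebooks does at least as well as the average. This proves the lower bound in (2), and hence the theorem for $\beta\le\alpha$.

## 7. The case $\beta>\alpha$, and perfect CSIT

If $\beta>\alpha$, then $G=\hat G+\rho^{-\alpha}\tilde G'$ with $\tilde G'$ bounded. If the transmitters know all of $\mathcal G$, the same holds with $\hat G$ redefined as $G$ and $\tilde G'=0$. In both cases, define $T$, $\lambda$ and $d$ using $\beta=\alpha$.

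The density of $\tilde G$ was used only in the proof of Proposition 3, so only that proposition needs a new proof. The classical side-information argument of [7, 8] supplies one.

Keep the notation $S,Y,D,A$ of that proof, and put $\hat X=\rho^{-\alpha}G^{\mathsf T}(GG^{\mathsf T})^{-1}S$. Then
$$\rho^\alpha G(X-\hat X)=-Z_j,\qquad |X-\hat X|\le|X|+C|Z_j|.$$
By (5), the vector
$$\Sigma_\gamma^{-1/2}(Y-\rho H\hat X)=AT^{-1}(X-\hat X)+\Sigma_\gamma^{-1/2}D$$
has second moment at most $Cn$. Since $\hat X$ is a function of $(S,\mathcal G)$, (E) and (6) give $h(Y\mid S,\mathcal G)\le n(\lambda(\gamma)L+C)$. Also $h(S\mid Y,\mathcal G)\ge h(S\mid X,Y,\mathcal G)=h(Z_j)\ge0$. Therefore
$$h(Y\mid\mathcal G)-h(S\mid\mathcal G)=h(Y\mid S,\mathcal G)-h(S\mid Y,\mathcal G)\le n(\lambda(\gamma)L+C).$$
So Proposition 3 holds in these cases too, and the theorem is proved in full. ∎
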